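# A short proof of the Spokoiny–Willrich theorem on bootstrap tuning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spokoiny and Willrich showed that the wild bootstrap correctly calibrates their "smallest accepted" model selector under unknown heteroscedastic Gaussian noise. The difficulty is that the critical values and the test statistics come from the same data. Their proof handles this with matrix concentration inequalities. We instead redraw the part of the noise on which the statistics depend. The only estimates then needed for the bootstrap covariance are a union bound for scalar Gaussian variables and one variance computation. The result is two-sided and implies the original bound with its exact constants.

## 1. The theorem

### Setting

Write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_F$ for the Frobenius norm. Symmetric matrices are compared in the positive semidefinite order, and $g$ denotes a standard normal variable.

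We observe $Y=f+\varepsilon\in\mathbb R^n$, where $\varepsilon\sim N(0,\Sigma)$ and $\Sigma=\operatorname{diag}(\sigma_1^2,\dots,\sigma_n^2)>0$. Let $\Psi$ be a $p\times n$ matrix with columns $\Psi_i$ such that $S=\Psi\Sigma\Psi^\top$ is invertible. Let $\Pi$ be a fixed $n\times n$ presmoothing matrix, and let $w\sim N(0,I_n)$ be independent of $Y$. For a finite nonempty family of nonzero matrices $T_m$ with $p$ columns, put
$$
\xi_m=T_m\Psi\varepsilon,\qquad \xi_m^\flat=T_m\Psi\operatorname{diag}(Y-\Pi Y)\,w .
$$
In [1], a model $m^\circ$ is fixed, $m$ runs over the larger models, and $\xi_m$ is the noise in the weighted difference of their least squares estimators. Those estimators are linear in $\Psi Y$, so they fit this form.

Let $\mathbb P^\flat$ denote probability given $Y$. Fix $x>0$ and put $\alpha=e^{-x}$. The bootstrap quantiles $z_m^\flat(s)$ and the multiplicity correction $q^\flat$ are defined by
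$$
\mathbb P^\flat\big(|\xi_m^\flat|>z_m^\flat(s)\big)=e^{-s},\qquad
\mathbb P^\flat\big(\exists m:\ |\xi_m^\flat|\ge z_m^\flat(x+q^\flat)\big)=\alpha .
$$
The quantity to control is the true level
$$
\alpha^*=\mathbb P\big(\exists m:\ |\xi_m|\ge z_m^\flat(x+q^\flat)\big).
$$

Put $B=\Sigma^{-1/2}(f-\Pi f)$ and $\Upsilon=\Sigma^{-1/2}\Pi\Sigma^{1/2}$, and let $\Upsilon_i^\top$ be the rows of $\Upsilon$. As in [1], assume
$$
\sigma_i|S^{-1/2}\Psi_i|\le\delta,\qquad |\Upsilon_i|\le\delta\qquad(i=1,\dots,n).
$$

### The known result

The main result of [1] is its Theorem 3.2.

**Theorem A (Spokoiny–Willrich).** *Assume also that $\|\operatorname{Var}(\Sigma^{-1/2}(\varepsilon-\Pi\varepsilon))-I_n\|_{\rm op}\le1$. With $x_n=x+\log n$ and $x_p=x+\log(2p)$,*
$$
\alpha^*\le 6e^{-x}+\sqrt p\,\Big(\|B\|_\infty^2+\delta^2|B|\sqrt{2x}+2\delta x_n+\delta^2x_n+2\delta\sqrt{x_p}+2\delta^2x_p\Big). \tag{1}
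$$

The proof in [1] shows that the bootstrap covariance is close to the true covariance in operator norm. It splits their difference into three random matrices. Two of these need matrix deviation inequalities, derived from Tropp's master bound [2], which rests on Lieb's concavity theorem. An Anderson-type inequality then places the random acceptance region between two deterministic regions, and Pinsker's inequality finishes the proof.

I know of no other proof of Theorem A. All comparisons here refer to the arXiv text of [1]; I have not checked the journal text. Related work treats the multiplier bootstrap for suprema, including Lepski's method [3], and simultaneous likelihood-based confidence sets for $K$ models when $(\log K)^{12}p_{\max}^3/n$ is small [4].

### What is new

We give an elementary proof of the following stronger statement.

**Theorem B.** *In the setting above, for every $t\ge0$,*
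$$
|\alpha^*-\alpha|\le\sqrt p\,\|B\|_\infty^2+5\delta\sqrt p\,(t+1)+n\,\mathbb P(|g|>t). \tag{2}
$$

Section 5 chooses $t$ so that (2) gives (1), without the extra variance assumption. Another choice gives
$$
|\alpha^*-\alpha|\le\sqrt p\,\Big(\|B\|_\infty^2+\delta\big(5\sqrt{3\log n}+6\big)\Big). \tag{3}
$$
Compared with (1), this is two-sided, is centred at the nominal level, has $\sqrt{\log n}$ in place of $\log n$, and has no term in $|B|$.

The new step is to compare the bootstrap covariance with a *random* matrix that is independent of the statistics. The two matrices are built from vectors that are close in every coordinate, so the comparison is just the triangle inequality. No matrix concentration is needed, and neither is Anderson's inequality.

The other ideas have known sources. Bracketing a covariance between two multiples of one matrix comes from [1, Theorem B.1]. Expressing the correction through the smallest p-value is standard [5, 6]. The independence we use is that of a least squares fit and its residuals. Lemma 1 is classical; see [7].

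Beyond basic linear algebra and Gaussian calculus, we use three textbook facts.

* **Eigenvalue monotonicity.** If $K\le L$, their ordered eigenvalues satisfy $\lambda_j(K)\le\lambda_j(L)$.
* **Validity of p-values.** If a real random variable $Z$ has distribution function $F_Z$, then $\mathbb P(F_Z(Z)\le y)\le y$ for $y\ge0$.
* **Gaussian tails.** $\mathbb P(|g|>t)\le\min\{1,\sqrt{2/\pi}\,/t\}\,e^{-t^2/2}$.

## 2. Normalisation

Put $\beta=\|B\|_\infty$ and $\rho=\delta\sqrt p$. We may assume $\beta<1$ and $\delta<1$, since otherwise the right sides of (1)–(3) are at least $1$.

Let $U=S^{-1/2}\Psi\Sigma^{1/2}$, with columns $u_i$. Then
$$
UU^\top=\sum_i u_iu_i^\top=I,\qquad \sum_i|u_i|^2=p,\qquad |u_i|\le\delta .
$$
Define
$$
\gamma=\Sigma^{-1/2}\varepsilon,\qquad X=U\gamma,\qquad
r=\Sigma^{-1/2}(Y-\Pi Y)=B+\gamma-\Upsilon\gamma,\qquad
V=\sum_i r_i^2u_iu_i^\top .
$$
Both $\gamma$ and $X$ are standard normal vectors. Each $r_i$ is Gaussian with variance at least $(1-\delta)^2>0$, so $V>0$ almost surely.

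Write $\mu_K=N(0,K)$ and $A_m=T_mS^{1/2}$. Then $\xi_m=A_mX$. Given $Y$, the family $(\xi^\flat_m)$ has the law of $(A_mv)$ with $v\sim\mu_V$.

For $K>0$, define the smallest marginal p-value at $u\in\mathbb R^p$ by
$$
M_K(u)=\min_m\ \mu_K\{v:\ |A_mv|\ge|A_mu|\}.
$$
Each $|A_mv|$ has a continuous, strictly decreasing tail function on $[0,\infty)$. Thus $|A_mu|\ge z_m^\flat(x+q^\flat)$ for some $m$ exactly when $u$ lies in
$$
R_V=\{u:\ M_V(u)\le e^{-x-q^\flat}\}.
$$
This region is determined by $V$, and
$$
\mu_V(R_V)=\alpha,\qquad \alpha^*=\mathbb P(X\in R_V).
$$

## 3. Two lemmas

Let $d(K,L)=\sup_E|\mu_K(E)-\mu_L(E)|$ be the total variation distance, and put
$$
c(s)=\frac{(1-s)^2}{1+s^2}=1-\frac2{s+1/s}\qquad(s>0).
$$

**Lemma 1.** *Let $K,L>0$, and let $s_1,\dots,s_p$ be the positive square roots of the eigenvalues of $L^{-1/2}KL^{-1/2}$. Then $d(K,L)^2\le\sum_jc(s_j)$. In particular, $d(K,I)\le\|K-I\|_F$.*

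*Proof.* After a linear change of variables, $L=I$ and $K=\operatorname{diag}(s_j^2)$. Let $\varphi,\psi$ be the two densities and $J=\int\sqrt{\varphi\psi}$. A Gaussian integral gives $J^2=\prod_j 2s_j/(1+s_j^2)=\prod_j(1-c(s_j))$. By Cauchy–Schwarz,
$$
d(K,L)^2=\Big(\tfrac12\int|\sqrt\varphi-\sqrt\psi|\,(\sqrt\varphi+\sqrt\psi)\Big)^2
\le(1-J)(1+J)\le\sum_jc(s_j).
$$
The last claim follows from $c(s)\le(1-s^2)^2$. ∎

**Lemma 2.** *Fix $W>0$ and $0\le\eta\le\frac12$. Let $X\sim\mu_I$, and let $V>0$ be a random matrix that may depend on $X$ in any way. Put*
$$
H=\{(1-\eta)^2W\le V\le(1+\eta)^2W\},\qquad \tau=\sqrt{5p}\,\eta+d(W,I).
$$
*Then*
$$
\mathbb P(H,\ X\in R_V)\le\alpha+\tau,\qquad \mathbb P(H,\ X\notin R_V)\le1-\alpha+\tau .
$$

*Proof.* Write $a=1-\eta$, $b=1+\eta$ and $M=M_W$, and work on $H$.

Under $\mu_K$, the variable $|A_mv|^2$ has the law of $\sum_j\lambda_j(A_mKA_m^\top)g_j^2$ with independent standard normal $g_j$. So $M_K(u)$ is nondecreasing in $K$. Also $M_{s^2K}(u)=M_K(u/s)$ for $s>0$. Hence
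$$
M(u/a)\le M_V(u)\le M(u/b)\qquad\text{for all }u. \tag{4}
$$

Let $K$ be $(a/b)^2V$ or $(b/a)^2V$, and apply Lemma 1 with $L=W$. Since $ab\le1$, all $s_j$ lie in $[a^2/b,\ b/a^2]$. Therefore
$$
c(s_j)\le\frac{(b-a^2)^2}{b^2+a^4}\le5\eta^2,
$$
because $0\le b-a^2\le3\eta$ and $b^2+a^4\ge2-2\eta+5\eta^2\ge9/5$. So $d(K,I)\le\tau$ for both choices of $K$.

Suppose $X\in R_V$. By (4), every $v$ with $M(v/b)\le M(X/a)$ satisfies $M_V(v)\le M_V(X)$, and so lies in $R_V$. Thus
$$
\begin{aligned}
\alpha&\ge\mu_V\{v:\ M(v/b)\le M(X/a)\}\\
&=\mu_{(a/b)^2V}\{v:\ M(v/a)\le M(X/a)\}\\
&\ge\mu_I\{v:\ M(v/a)\le M(X/a)\}-\tau .
\end{aligned}
$$
The last line does not involve $V$. It equals $F_Z(Z)-\tau$ for $Z=M(X/a)$. The first claim follows from the validity of p-values.

If $X\notin R_V$, the same argument gives
$$
1-\alpha\ge\mu_V\{v:\ M(v/a)\ge M(X/b)\}\ge\mu_I\{v:\ M(v/b)\ge M(X/b)\}-\tau,
$$
this time through $K=(b/a)^2V$. Take $Z=-M(X/b)$. ∎

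## 4. Proof of Theorem B

**Step 1: redraw the component of the noise that determines $X$.** Let $X'\sim N(0,I_p)$ be independent of $\gamma$. Put
$$
\gamma'=\gamma+U^\top(X'-X),\qquad r'=B+\gamma',\qquad W=\sum_i(r_i')^2u_iu_i^\top .
$$
The matrix $P=U^\top U$ is an orthogonal projection, and $\gamma'=(I_n-P)\gamma+U^\top X'$. Hence
$$
\operatorname{Var}\gamma'=(I_n-P)+P=I_n,\qquad \operatorname{Cov}(\gamma',X)=(I_n-P)U^\top=0 .
$$
So $\gamma'$ is standard normal and independent of $X$. Also $W>0$ almost surely.

**Step 2: $V$ is close to $W$.** The difference
$$
r_i-r_i'=(u_i^\top X-\Upsilon_i^\top\gamma)-u_i^\top X'
$$
is centred Gaussian with variance at most $(2\delta)^2+\delta^2=5\delta^2$. Put $h=\sqrt5\,\delta t$ and $G=\{\max_i|r_i-r_i'|\le h\}$. By the union bound,
$$
\mathbb P(G^c)\le n\,\mathbb P(|g|>t). \tag{5}
$$
On $G$, the triangle inequality in $\mathbb R^n$ gives, for every $v\in\mathbb R^p$,
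$$
\Big|\sqrt{v^\top Vv}-\sqrt{v^\top Wv}\Big|\le\Big(\sum_i(r_i-r_i')^2(u_i^\top v)^2\Big)^{1/2}\le h|v|. \tag{6}
$$

**Step 3: the variance of $W$.** Let $F=\|W-\mathbb EW\|_F$. The variables $(r_i')^2$ are independent, with means $1+B_i^2$ and variances $2+4B_i^2\le6$. Therefore
$$
I\le\mathbb EW\le(1+\beta^2)I,\qquad \mathbb EF^2\le6\sum_i|u_i|^4\le6\rho^2 .
$$
Using Lemma 1 for the middle inequality, we obtain
$$
W\ge(1-F)I,\qquad d(W,I)\le F+\sqrt p\,\beta^2,\qquad 2\,\mathbb EF\le5\rho. \tag{7}
$$

**Step 4: condition on $\gamma'$.** This fixes $W$ and $F$ and leaves $X$ standard normal. We claim that
$$
\mathbb P(G,\ X\in R_V\mid\gamma')\le\alpha+5\rho t+2F+\sqrt p\,\beta^2. \tag{8}
$$
This is trivial if $5\rho t+F\ge1$. Otherwise put $\eta=h/(1-F)$ and
$$
y=\sqrt{5p}\,\eta=\frac{5\rho t}{1-F}<1 .
$$
Then $\eta<\frac12$, and $y=5\rho t+Fy\le5\rho t+F$.

By (7), $\sqrt{v^\top Wv}\ge(1-F)|v|$, so the right side of (6) is at most $\eta\sqrt{v^\top Wv}$. Thus $G$ implies the event $H$ of Lemma 2, with
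$$
\tau=y+d(W,I)\le5\rho t+2F+\sqrt p\,\beta^2 .
$$
The lemma gives (8).

Take expectations in (8) and use (5) and (7):
$$
\alpha^*\le\alpha+\sqrt p\,\beta^2+5\rho(t+1)+n\,\mathbb P(|g|>t).
$$
The second half of Lemma 2 gives the same inequality with $1-\alpha^*$ and $1-\alpha$ in place of $\alpha^*$ and $\alpha$. This proves (2). ∎

## 5. Choosing $t$

Since $p\le n\delta^2$, we have $\rho^2\ge1/n$. For $t=\sqrt{3\log n}$, it follows that $n\,\mathbb P(|g|>t)\le n^{-1/2}\le\rho$. This proves (3).

**Proof of Theorem A.** Let $D$ be the right side of (1). We may assume $D<1$. Then $x>\log6$, so $x_p>\log12>9/4$. Dropping nonnegative terms gives
$$
D-\alpha-\sqrt p\,\beta^2\ge5e^{-x}+2\rho x+\rho(2\log n+3).
$$
In particular $5\rho<1$, so we can define $t>0$ by $e^{-t^2/2}=5\rho/n$.

The minimum of $5e^{-x}+2\rho x$ over real $x$ is $2\rho+2\rho\log\frac5{2\rho}$. Hence
$$
D-\alpha-\sqrt p\,\beta^2\ge\rho\Big(t^2+5+2\log\tfrac{25}2\Big)\ge\rho(t^2+10). \tag{9}
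$$
Since $\rho^3\ge\rho/n=e^{-t^2/2}/5$, this implies
$$
1>5^{-1/3}(t^2+10)\,e^{-t^2/6}.
$$
The right side decreases in $t\ge0$, and it exceeds $1$ at $t=4$ because $5e^8<26^3$. So $t>4$, and
$$
n\,\mathbb P(|g|>t)\le\tfrac14\sqrt{2/\pi}\cdot5\rho\le\rho .
$$
Finally, (2), the inequality $(t-1)(t-4)\ge0$ and (9) give
$$
\alpha^*\le\alpha+\sqrt p\,\beta^2+\rho(5t+6)\le\alpha+\sqrt p\,\beta^2+\rho(t^2+10)\le D. \qquad ∎
$$
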